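# Capacitated Covering with Totally Unimodular Matrices: A Tight Θ(log log n) Integrality Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

A covering problem with a totally unimodular (TU) 0/1 matrix is solved exactly by its linear relaxation. This fails once the columns have capacities. Chakrabarty, Grant and Könemann [IPCO'10] reduced capacitated covering to a *priority* covering problem, and asked whether the latter has a constant integrality gap for every TU matrix. Chan, Grant, Könemann and Sharpe [SODA'12] obtained a constant for network matrices. For general TU matrices with $n$ columns, the best bound we know of is $O(\log n)$.

We show that the answer is negative, and that the worst-case gap is $\Theta(\log\log n)$. The same holds for the knapsack-cover relaxation of the capacitated problem.

The upper bound is a randomized $O(\log\log n)$-approximation algorithm for all TU matrices. It carries the tree layering that Dory and Ghaffari [PODC'19] used for tree augmentation through Seymour's decomposition of regular matroids. The matching lower bound holds already when the columns are the edges of a rooted tree and the rows are ancestor-to-descendant paths.

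## 1 Introduction and Related Work

Many covering problems in network design are easy for a common reason: their constraint matrix is totally unimodular. Examples are covering a tree by ancestor-to-descendant links, cutting ancestor-to-descendant paths, and vertex cover in bipartite graphs. In applications, the objects we buy often come in different sizes. Each column then has a capacity, and each row asks for a given total capacity. This is *capacitated covering*, also called column-restricted covering. It is NP-hard even with one row, so we ask how much of the benefit of total unimodularity survives.

Chakrabarty, Grant and Könemann [CGK10] isolated the main difficulty. In the *priority* version of a covering problem, the columns are ranked, and each row accepts only columns up to its own threshold. They showed that the capacitated problem is approximable within a constant times the sum of two integrality gaps: that of the uncapacitated multicover problem and that of the priority problem. For TU matrices the first gap is 1. They left the second open:

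> Does the priority version of every TU covering problem have a constant integrality gap?

We settle this question and determine the gap up to a constant factor.

### 1.1 Our Contributions and Prior Bounds

#### 1.1.1 First Contribution: A Better Approximation

**State of the art:** Constant factors are known for line cover [CGK10] and, more generally, for network matrices [CGKS12]. The latter result relies on the matrix having few distinct small rows. General TU matrices lack this property, since they can have quadratically many rows of size two. They do have only $O(n^2)$ distinct rows [Hel57], so standard randomized rounding gives $O(\log n)$. We know of no better bound for the whole class.

**Our first result:** We improve this ratio exponentially.

**Theorem 1.1.** *For capacitated covering with a TU 0/1 matrix with $n$ columns, a randomized algorithm running in expected polynomial time finds a feasible solution of expected cost $O(\log\log n)$ times the optimum of the knapsack-cover LP. The same holds for priority covering and its natural LP.*

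#### 1.1.2 Second Contribution: A Matching Lower Bound

To our knowledge, no superconstant gap was known for either relaxation with a TU matrix.

**Theorem 1.2.** *For every $k\ge1$ there is a priority covering instance with a TU matrix and $n\le 2^{O(16^k)}$ columns, whose LP optimum is at most $4$ and whose integral optimum is at least $k+1$. Its columns are the edges of a rooted tree, and its rows are ancestor-to-descendant paths. The same bounds hold for a capacitated instance and its knapsack-cover LP.*

Thus both relaxations have worst-case gap $\Theta(\log\log n)$.

### 1.2 Technical Overview

**From capacities to priorities:** Columns that are small compared with a row's residual demand are handled by total unimodularity. A single large column satisfies the row, so the large columns give a priority problem. This step follows [CGK10].

**Layering the constraints:** Dory and Ghaffari [DG19], building on Agarwal et al. [ACCRS13], approach tree augmentation as follows. They cut each link at the lowest common ancestor of its ends, and peel the tree into $O(\log n)$ layers of disjoint paths. Relative to this layering, two extreme links, called petals, can stand for all links through a tree edge.

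We apply this idea to the *constraints*. We cut each tree path at its lowest common ancestor, at layer boundaries, and at midpoints of layer paths, obtaining at most six pieces. On any set $X$ of edges, a piece is determined by one extreme edge of $X$ and one of $O(\log n)$ anchors. The pieces therefore have only $O(|X|\log n)$ distinct intersections with $X$. Given this bound, sampling and then repairing the missed constraints loses only $O(\log\log n)$.

**From trees to all TU matrices:** Seymour's theorem decomposes a TU matrix into a tree of simple matrices. A row may pass through many of them, and cutting it in each would produce too many pieces. We number the six local pieces in every node, and merge pieces with the same number along the way to the root. We prove that the near-linear bound survives this merging.

**The lower bound:** We build a tree in stages of equal total cost. A new edge extends a run of unchosen edges above it, unless it is itself chosen. Choosing it does not destroy the run, because later stages can also attach just above it. A potential argument shows that the solution must pay for all but about $k$ stages, while the LP pays a $1/k$ fraction of each.

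### 1.3 Additional Related Work

**Sampling:** Our rounding is a simple instance of the sample-and-repair method of Varadarajan [Var10] and Chan et al. [CGKS12]. Splitting ranges at dyadic midpoints to obtain a $\log\log$ bound appears in Aronov, Ezra and Sharir [AES10]. The new ingredient of our upper bound is the structure theorem for TU matrices, Theorem 3.1.

**Recursive lower bounds:** Our construction is inspired by Burling's triangle-free graphs of large chromatic number [Bur65] and by Walczak's weighted version [Wal15]. Those results concern pairs of conflicting objects, whereas a superconstant covering gap requires large constraints.

## 2 Preliminaries

**Definitions:** Let $A$ be a TU 0/1 matrix with column set $B$, where $|B|=n$ is at least a large constant. Let $R_t\subseteq B$ be the support of row $t$. Columns have costs $c_j\ge0$. We write $x(S)=\sum_{j\in S}x_j$.

In *capacitated covering*, columns have positive integer capacities $u_j$ and rows have demands $b_t$. We seek a cheapest $H\subseteq B$ with $u(H\cap R_t)\ge b_t$ for all $t$. The *knapsack-cover LP* [CFLP00] minimizes $c\cdot x$ over $x\in[0,1]^B$ subject to

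$$\sum_{j\in R_t\setminus F}\min\{u_j,b_t^F\}\,x_j\ \ge\ b_t^F$$

for all $t$ and $F\subseteq B$ with $b_t^F:=b_t-u(F\cap R_t)>0$.

In *priority covering*, columns have distinct ranks $1,\dots,n$ and row $t$ has a threshold $s_t$. The solution must meet every set $K_t=\{j\in R_t:\operatorname{rank}(j)\le s_t\}$. The LP requires $x(K_t)\ge1$.

A *prefix* of a set of columns is an initial segment of it in rank order. The *trace* of a set $C$ on $X$ is $C\cap X$. A path in a rooted tree is *vertical* if one of its ends is an ancestor of the other.

The next claim is essentially from [CGK10]. We include a proof.

**Claim 2.1.**

1. *If priority covering on TU matrices can be rounded with loss $\omega$, then the knapsack-cover LP can be rounded with loss $12+2\omega$.*
2. *Every priority instance can be written as a capacitated instance with the same matrix and integral solutions, such that every $x\in[0,1]^B$ feasible for the priority LP is feasible for the knapsack-cover LP.*

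*Proof.* (1) Buy $F=\{j:x_j\ge1/12\}$. We use the inequalities only for this $F$. As in [CFLP00], the ellipsoid method finds in polynomial time an $x$ that satisfies them and costs at most the LP optimum.

Consider a row with residual demand $b=b_t^F>0$. Call $j\in R_t\setminus F$ *large* if $u_j\ge b$, and *small* otherwise. The rows whose large columns have $x$-mass at least $1/2$ form a priority instance, with columns ranked by decreasing capacity. The vector $2x$ is feasible for it, so we satisfy these rows at cost $2\omega\,c\cdot x$.

Every other row has $\sum_{j\text{ small}}u_jx_j\ge b/2$. Let $B_h=\{j\notin F:2^h\le u_j<2^{h+1}\}$. By total unimodularity, we can choose a subset of $B_h$ that has at least $\lfloor 12x(R_t\cap B_h)\rfloor$ columns in every row $t$ and costs at most $12\sum_{j\in B_h}c_jx_j$. The row then receives capacity at least

$$\sum_{h:\,2^h<b}2^h\bigl(12x(R_t\cap B_h)-1\bigr)\ \ge\ 6\cdot\frac b2-2b\ =\ b .$$

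These subsets and $F$ together cost at most $12\,c\cdot x$.

(2) Set $u_j=(n+1)^{n-\operatorname{rank}(j)}$ and $b_t=(n+1)^{n-s_t}$. Any column of $K_t$ satisfies row $t$, and the other columns together do not. If $b_t^F>0$, then $F$ misses $K_t$ and each column of $K_t$ has coefficient $b_t^F$. Hence $x(K_t)\ge1$ implies the inequality. ∎

**Roadmap:** Section 3 derives the algorithm from a structure theorem, which is proved in Section 4. Section 5 proves the lower bound.

## 3 Overview of Our Algorithm

### 3.1 Splitting the rows

**Theorem 3.1.** *Given a TU 0/1 matrix with $n$ columns, one can compute in polynomial time a family $\mathcal C$ of subsets of $B$ such that:*

1. *every row $R_t$ is the union of at most six members of $\mathcal C$;*
2. *for every $X\subseteq B$, the members of $\mathcal C$ have at most $\varphi|X|$ distinct nonempty traces on $X$, where $\varphi=O(\log n)$.*

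The family does not depend on $X$. This lets us apply the second property to all cost thresholds at once.

### 3.2 Sampling and repairing

Let $x\in[0,1]^B$ be feasible for the priority LP. For each $C\in\mathcal C$ with $x(C)\ge1/6$, let $K_C$ be the shortest prefix of $C$ with mass at least $1/6$. There are at most $\varphi n$ such sets.

It suffices to hit all of them. Indeed, each row $t$ has a piece $C\subseteq R_t$ with $x(C\cap K_t)\ge1/6$. The set $C\cap K_t$ is a prefix of $C$, so $K_C\subseteq K_t$.

**The sparsification phase.** Let $\kappa=\lceil48\ln(2\varphi n)\rceil$. Put each column $j$ in a set $J$ independently with probability $\min\{1,\kappa x_j\}$. Set $x'_j=\max\{x_j,1/\kappa\}$ for $j\in J$, and $x'_j=0$ otherwise. Repeat until $x'(K_C)\ge1/12$ for every $K_C$.

Let $K'_C$ be the shortest prefix of $C\cap J$ with $x'$-mass at least $1/12$. Then $K'_C\subseteq K_C$. Let $\mathcal K$ be the family of distinct sets $K'_C$.

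**The repair phase.** Let $\eta=12\ln(\varphi\kappa)$. Buy each column independently with probability $\min\{1,\eta x'_j\}$. Then buy a cheapest column of every set in $\mathcal K$ that was missed.

**Lemma 3.2.** *The output is feasible and has expected cost at most $2(\eta+1)\,c\cdot x$.*

*Proof.* Feasibility follows from $K'_C\subseteq K_C$.

In one attempt of the first phase, $\mathbb E[x']=x$, and every non-deterministic coordinate of $x'$ lies in $[0,1/\kappa]$. By Chernoff's bound, $x'(K_C)<1/12$ has probability at most $e^{-\kappa/48}\le1/(2\varphi n)$. An attempt therefore succeeds with probability at least $1/2$, and the accepted vector satisfies $\mathbb E[c\cdot x']\le2\,c\cdot x$.

Fix the accepted vector. If $K'_C\subseteq X\subseteq J$, then $K'_C$ is the shortest prefix of $C\cap X$ with $x'$-mass at least $1/12$. It is thus determined by the trace $C\cap X$. So at most $\varphi|X|$ members of $\mathcal K$ lie inside $X$. Taking $X_\theta=\{j\in J:c_j>\theta\}$ gives

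$$\sum_{K\in\mathcal K}\min_{j\in K}c_j=\int_0^\infty|\{K\in\mathcal K:K\subseteq X_\theta\}|\,d\theta\le\varphi\,c(J)\le\varphi\kappa\,c\cdot x' .$$

Each $K\in\mathcal K$ is missed with probability at most $e^{-\eta/12}=1/(\varphi\kappa)$. The expected repair cost is therefore at most $c\cdot x'$. The sampled columns cost at most $\eta\,c\cdot x'$ in expectation. ∎

Since $\eta=O(\log\log n)$, Lemma 3.2 and Claim 2.1(1) prove Theorem 1.1.

## 4 The Structure Theorem: Full Details and Proofs

### 4.1 Layering a forest

**Lemma 4.1.** *Every forest with at most $n$ edges has an efficiently computable family of paths with two properties. Every path of the forest is the union of at most six members. On every edge set $X$, the members have $O(|X|\log n)$ distinct nonempty traces.*

*Proof.* Root each tree. We use the layering of [DG19]. From each leaf, follow the path up to the nearest vertex that has at least two children or is the root. These paths form the first layer. Delete them and repeat to obtain the later layers. Call all the resulting paths *layer paths*. They partition the edges.

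The number of leaves at least halves in each round, so there are $O(\log n)$ layers. The edge just above a layer path belongs to a strictly later layer. Hence a vertical path meets $O(\log n)$ layer paths.

Split each layer path at a middle vertex, and recurse on both halves until single edges remain. Call the subpaths arising in this recursion *segments*. Every edge lies in $O(\log n)$ segments. Our family consists of:

- (a) all single edges;
- (b) all vertical paths whose top edge is the top edge of a layer path;
- (c) all subpaths of a segment that have an end at its middle vertex.

Cut a given path at the lowest common ancestor of its ends, obtaining at most two vertical paths. Consider one of them, and let $Q$ be the layer path containing its top edge. The part outside $Q$, if nonempty, is of type (b). The part inside $Q$ is either a single edge, or has in its interior the middle vertex of the smallest segment containing it. In the latter case it is the union of two paths of type (c). This gives at most six members in total.

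Type (a) gives at most $|X|$ nonempty traces. A nonempty trace of type (b) is determined by its lowest edge in $X$ and the layer path at which the member starts. One of type (c) is determined by the segment and its edge of $X$ farthest from the middle vertex. For each edge of $X$, there are $O(\log n)$ choices of the layer path or segment. ∎

### 4.2 The decomposition

Let $M$ be the binary matroid whose elements are the columns and rows of $A$. A column is represented by its unit vector, and row $t$ by the characteristic vector of $R_t$. Since $A$ is TU, $M$ is regular. A *cycle* of a binary matroid is a set of elements whose vectors sum to zero.

We use Seymour's theorem [Sey80] in the tree form of Dinitz and Kortsarz [DK14]; see also [FGLS19].

**Theorem 4.2 ([Sey80, DK14]).** *For a regular matroid $M$, one can compute in polynomial time a tree $\mathcal T$ whose nodes are binary matroids, such that:*

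1. *Each node is graphic, cographic, or obtained from the ten-element matroid $R_{10}$ by deleting elements and adding parallel copies.*
2. *Only adjacent nodes share elements. They share either at most one element, or three elements that form a circuit in both.*
3. *The elements of $M$ are those lying in exactly one node. A set of them is a cycle of $M$ if and only if it is a symmetric difference of cycles of nodes.*

Root $\mathcal T$. For a node $N$, let $B[N]$ be the set of columns lying in $N$ or its descendants. Let $Z[N]$ be the set of elements that $N$ shares with its parent, which is empty at the root.

Consider the vector space over $GF(2)$ generated by the elements of all nodes, subject to the relations that every cycle of a node sums to zero. By property 3, the columns are independent in this space. If an element $z$ is a sum of columns, let $D(z)$ be the unique set of columns with that sum. In particular, $D(t)=R_t$. Any condition on $D(z)$ below includes the requirement that it exists. These sets are computable by Gaussian elimination.

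Consider the at most three sets $D(z)$ with $z\in Z[N]$ and $D(z)\subseteq B[N]$. The *atoms* of $N$ are the nonempty regions of their Venn diagram that lie inside their union. There are at most seven.

**Claim 4.3.** *If $N'$ is in the subtree of $N$, then every atom of $N$ meets $B[N']$ in a union of atoms of $N'$.*

*Proof.* Suppose that a set $S_1$ of elements of nodes in the subtree of $N'$ has the same sum as a set $S_2$ of elements of nodes outside it. Then $S_1\triangle S_2=C_1\triangle C_2$, where $C_1$ and $C_2$ are symmetric differences of node cycles on the two respective sides. The set $S_1\triangle C_1=S_2\triangle C_2$ lies on both sides, hence in $Z[N']$. By property 2, the common sum is zero or an element of $Z[N']$.

Now let $z\in Z[N]$ with $D(z)\subseteq B[N]$. The element $z$ belongs to the parent of $N$. Apply the preceding paragraph with

$$S_1=D(z)\cap B[N'],\qquad S_2=\{z\}\cup(D(z)\setminus B[N']).$$

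It follows that $S_1$ is empty or equals $D(z')$ for some $z'\in Z[N']$. Either way it is a union of atoms of $N'$. The atoms of $N$ are obtained from these sets $D(z)$ by intersections and differences, which proves the claim. ∎

The *generators* of a node $N$ are the following elements of $N$:

- its columns;
- each $z\in Z[N']$ with $D(z)\subseteq B[N']$, where $N'$ is a child of $N$;
- each $z\in Z[N]$ with $D(z)\cap B[N]=\emptyset$.

An element of $N$ is *expressible in $N$* if the generators span it in the matroid $N$.

**Claim 4.4.** *Let row $t$ lie in node $N_0$, and let $N_0,N_1,\dots,N_h$ be the path to the root. Then $t$ is expressible in $N_0$. For $s\ge1$, the set $R_t\setminus B[N_{s-1}]$ is empty or equals $D(z)$ for some $z\in Z[N_{s-1}]$ that is expressible in $N_s$.*

*Proof.* Write $\{t\}\cup R_t$ as the symmetric difference of one cycle $C_N$ from each node. The cycles of adjacent nodes agree on their shared elements. If they use at least two elements of a shared three-element circuit, add that circuit to both. We may thus assume that they use at most one element of each shared set.

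Take an edge of $\mathcal T$ and the side of it that does not contain $t$. The symmetric difference of the cycles on this side consists of the columns of $R_t$ on this side, together with the used shared element $z$, if there is one.

If there is none, then this set of columns is empty, by independence. Otherwise it is $D(z)$, and so $z$ is a generator of the endpoint of the edge that is closer to $t$.

Hence $C_{N_0}$ consists of $t$ and generators. For $s\ge1$, the cycle $C_{N_s}$ consists of generators and at most one element $z\in Z[N_{s-1}]$. If $z$ is present, it is expressible in $N_s$ and $D(z)=R_t\setminus B[N_{s-1}]$. If it is absent, this set is empty. ∎

### 4.3 Splitting inside one node

For $X\subseteq B$, let $w(N,X)$ be the number of columns of $X$ in $N$, plus the number of children $N'$ of $N$ with $X\cap B[N']\ne\emptyset$.

**Lemma 4.5.** *For every node $N$, one can compute a family $\mathcal C_N$ such that:*

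1. *for every expressible $z$, the set $D(z)\cap B[N]$ is the union of at most six members;*
2. *every member is a union of columns of $N$ and atoms of children of $N$;*
3. *the members have $O(w(N,X)\log n)$ distinct nonempty traces on any $X\subseteq B$.*

*Proof.* Let $I$ be a maximal independent set of generators in $N$. Give $y\in I$ the *label* $D(y)\cap B[N]$. A nonempty label is a single column of $N$ or a union of atoms of one child. Each child accounts for at most two labels.

For an expressible $z$, let $F_z\subseteq I$ be the unique subset that sums to $z$ in $N$. Then $D(z)\cap B[N]$ is the symmetric difference of the labels of $F_z$.

**Case 1: $N$ is not graphic.** Let $\mathcal C_N$ consist of the sets $D(z)\cap B[N]$ themselves. Properties 1 and 2 are immediate.

Let $I_X\subseteq I$ consist of the elements whose labels meet $X$, so $|I_X|\le2w(N,X)$. The trace of a member is determined by $F_z\cap I_X$. If $N$ comes from $R_{10}$, there are at most ten nonempty sets $F_z$.

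If $N$ is cographic, restrict it to the span of $I$ and contract $I\setminus I_X$. Distinct nonempty sets $F_z\cap I_X$ give pairwise nonparallel nonloop elements of this cographic minor, whose rank is $|I_X|$. A simple cographic matroid of rank $r$ has at most $3r$ elements. So there are at most $6w(N,X)$ nonempty traces.

**Case 2: $N$ is graphic.** Now $I$ is a forest and each $F_z$ is a path in it. Two labels can overlap only if their edges belong to the same shared triangle. Let these edges be $ab$ and $bc$, with labels $D$ and $D'$. Replace them by a new vertex $o$ and the edges

$$oa,\quad ob,\quad oc,\qquad\text{with labels}\qquad D\setminus D',\quad D\cap D',\quad D'\setminus D .$$

The result is still a forest. The symmetric difference of the labels on the path between any two old vertices is unchanged.

After all these replacements, the labels are pairwise disjoint, and each child accounts for at most three of them. Contract the edges with empty labels, leaving at most $n$ edges. Every set $D(z)\cap B[N]$ is now the union of the labels on a path.

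Apply Lemma 4.1 to this forest. For each path in the resulting family, put the union of its labels in $\mathcal C_N$. Properties 1 and 2 follow. At most $3w(N,X)$ edges have labels meeting $X$, which gives property 3. ∎

### 4.4 Merging the pieces

*Proof of Theorem 3.1.* For every node $N$ and every set $D(z)\cap B[N]$ with $z$ expressible in $N$, fix one way of writing it as a union of six members of $\mathcal C_N\cup\{\emptyset\}$. Number these parts $1,\dots,6$. The choice depends only on the node and the set.

Let $t$ be a row, with $N_0,\dots,N_h$ as in Claim 4.4. Partition $R_t$ into *slices*

$$S_0=R_t\cap B[N_0],\qquad S_s=(R_t\setminus B[N_{s-1}])\cap B[N_s]\quad(s\ge1).$$

By Claim 4.4, every nonempty slice has a fixed splitting in its node. Let $C_{t,i}$ be the union of the $i$-th parts of all slices, and let $\mathcal C=\{C_{t,i}\}$. Then $R_t=\bigcup_{i=1}^6C_{t,i}$.

We will use the following observation.

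> **(∗)** Fix $i$ and a node $N$. Over all rows $t$ in the subtree of $N$, the contribution to $C_{t,i}$ of the slices strictly above $N$ takes at most four values.

Indeed, this contribution is determined by $R_t\setminus B[N]$. That set is empty or equals $D(z)$ for some $z\in Z[N]$.

Fix a nonempty $X\subseteq B$. Call a node $N$ *live* if $X\cap B[N]\ne\emptyset$. Call it *essential* if it contains a column of $X$ or has at least two live children. There are at most $2|X|$ essential nodes. Each live child of an essential node leads to a different highest essential node in its own subtree. Hence

$$\sum_{N\text{ essential}}w(N,X)\le3|X| .$$

Fix $i$. For a row $t$, let $N$ be the lowest live node among $N_0,\dots,N_h$. The slices below $N$ miss $X$. We count the possible traces $C_{t,i}\cap X$ in two cases.

**Case 1: $N$ is essential.** By Lemma 4.5, the part at $N$ has $O(w(N,X)\log n)$ possible traces. By (∗), the higher slices contribute at most four possibilities. Summing over the essential nodes gives $O(|X|\log n)$ traces.

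**Case 2: $N$ is not essential.** Then $N$ has exactly one live child. Let $N^-$ be the highest essential node in the subtree of that child, so $X\cap B[N^-]=X\cap B[N]$. Let $N^+$ be the highest ancestor of $N^-$ with $X\cap B[N^+]=X\cap B[N^-]$. The node $N^+$ is determined by $N^-$, and it is $N$ or an ancestor of $N$.

- By Lemma 4.5(2) and Claim 4.3, the part at $N$ has the same trace as a union of atoms of $N^-$. This gives at most $2^7$ possibilities.
- The slices strictly above $N$, up to and including the one at $N^+$, lie in $B[N^+]\setminus B[N]$. They miss $X$.
- By (∗), the slices strictly above $N^+$ give at most four possibilities.

There are therefore $O(1)$ traces for each essential node $N^-$, and $O(|X|)$ in total.

Summing over the six values of $i$ completes the proof. ∎

## 5 A Matching Lower Bound

### 5.1 The construction

We build rooted trees whose edges have costs and are linearly ordered by rank. An edge of smaller rank is called *earlier*. Each tree has a set of distinguished vertices, its *ports*. The tree $T_0$ is a single vertex, which is its only port. We obtain $T_{i+1}$ from $T_i$ in two steps. Let $P_i$ be the number of ports of $T_i$.

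**The extension step.** At every port $p$ of $T_i$, attach a new edge $e_p$ leading to a new leaf $p'$. Each new edge costs $2/P_i$ and is earlier than every old edge. Call the result $T_i'$. Its ports are all the vertices $p$ *and* all the vertices $p'$, so it has $q=2P_i$ ports.

**The series step.** The tree $T_{i+1}$ consists of four *generations* of copies of $T_i'$. Generation 1 is one copy. For $h=1,2,3$, attach a copy of generation $h+1$ by its root at every port of every copy of generation $h$. The ports of $T_{i+1}$ are those of generation 4.

Multiply the costs in generation $h$ by $1/(4q^{h-1})$. Keep the order within each copy, and make every edge of generation $h$ earlier than every edge of generation $h+1$.

The extension step adds 2 to the total cost, and the series step preserves it. Hence $T_i$ has total cost $2i$.

### 5.2 Runs of unchosen edges

Fix a set $H$ of edges. For a threshold $s$, call an edge *active* if its rank is at most $s$. The *run* $\rho(p)$ of a port $p$ is the largest $r\ge0$ with the following property: for some threshold, the path from the root to $p$ has at least $r$ active edges, and the lowest $r$ of them are not in $H$.

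Expectations below are over a uniformly random port. We write $y^+=\max\{y,0\}$.

**Lemma 5.1.** *For every edge set $H$ of $T_i$ and every integer $\ell$,*

$$c(H)+\ell+2\,\mathbb E\bigl[(\rho-\ell)^+\bigr]\ \ge\ i .$$

*Proof.* For $i=0$ the left side is $\ell+2(-\ell)^+\ge0$. Assume that the statement holds for $T_i$.

**The extension step.** Let $H$ be an edge set of $T_i'$. The run of an old port $p$ is the same in $T_i'$ as in $T_i$. If $e_p\notin H$, then $\rho(p')\ge\rho(p)+1$, because $e_p$ is earlier than all old edges. Considering the cases $e_p\notin H$ and $e_p\in H$ separately gives

$$(\rho(p)-\ell)^++(\rho(p')-\ell)^++\mathbf 1[e_p\in H]\ \ge\ \bigl(\rho(p)-(\ell-1)\bigr)^+ .$$

Average over $p$ and multiply by 2. The indicator term becomes the cost of the new edges in $H$. Applying the induction hypothesis with $\ell-1$, we obtain for $T_i'$ and every integer $\ell$ that

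$$c(H)+\ell+4\,\mathbb E\bigl[(\rho-\ell)^+\bigr]\ \ge\ i+1. \tag{1}$$

**The series step.** Let $H$ be an edge set of $T_{i+1}$. A uniform port is reached by choosing a uniform port in each of four successive copies of $T_i'$. Let $\rho_h$ be the run of the $h$-th chosen port, computed inside its own copy. Let $\gamma_h$ be the unscaled cost of $H$ in that copy. Then

$$c(H)=\tfrac14\sum_{h=1}^4\mathbb E[\gamma_h].$$

The run $\rho$ of the final port is at least every $\rho_h$. To see this when $\rho_h>0$, take a threshold witnessing $\rho_h$ that is the rank of an edge in that copy. All later generations are then inactive, so the lowest $\rho_h$ active edges on the whole path are the same as inside the copy.

Put $\ell_1=\ell$ and $\ell_{h+1}=\max\{\ell_h,\rho_h\}$. The first $h-1$ choices determine both $\ell_h$ and the $h$-th copy. Apply (1) to that copy with the integer $\ell_h$, and take expectations:

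$$\mathbb E[\gamma_h]+\mathbb E[\ell_h]+4\,\mathbb E[\ell_{h+1}-\ell_h]\ \ge\ i+1 .$$

Average over $h=1,\dots,4$. The last term telescopes, and $\ell_h\le\ell_5$. Therefore

$$c(H)+\ell+2\,\mathbb E[\ell_5-\ell]\ \ge\ i+1 .$$

Since $\ell_5-\ell\le(\rho-\ell)^+$, the lemma follows. ∎

*Proof of Theorem 1.2.* Take the edges of $T_{2k}$ as columns. Create a row for every pair of a vertical path and a threshold such that the path has exactly $k$ active edges. The underlying path-edge incidence matrix is the transpose of a network matrix, so it is TU.

The vector $x\equiv1/k$ is feasible and costs $4k/k=4$. If $H$ is integral and feasible, then every port has run at most $k-1$. Lemma 5.1 with $\ell=k-1$ gives $c(H)\ge2k-(k-1)=k+1$.

It remains to bound the size. From $P_0=1$ and $P_{i+1}=(2P_i)^4$ we get $\log_2P_i=\frac43(4^i-1)$. Let $n_i$ be the number of edges of $T_i$. Then

$$n_{i+1}=(n_i+P_i)(1+q+q^2+q^3)\le(n_i+P_i)\frac{P_{i+1}}{P_i},$$

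so $n_i\le iP_i$. Hence $n_{2k}\le2^{O(16^k)}$. Claim 2.1(2) gives the capacitated instance. ∎

The vector $x\equiv1/k$ lies in the convex hull of the integral solutions of each individual row. The gap therefore persists under *all* inequalities that are valid for a single row.

### 5.3 A note on unit costs

Nonuniform costs are essential in this construction.

**Claim 5.2.** *Priority covering of vertical paths by unit-cost tree edges has integrality gap at most 8.*

*Proof.* Let $x$ be feasible. Buy the set $H_0$ of edges with $x_e\ge1/4$, so $|H_0|\le4x(B)$. Start with $H_1=\emptyset$, and scan the rows by increasing threshold.

Suppose that $K_t$ misses $H_0\cup H_1$. All edges already in $H_1$ have rank at most $s_t$, so the whole path of $t$ avoids $H_1$. The edges of $K_t$ have total mass at least 1 and individual masses below $1/4$. One of them thus has mass at least $1/4$ on each side of it along the path. Add this edge to $H_1$.

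Each addition splits a component of the tree minus $H_1$ into two components of mass at least $1/4$. Hence $|H_1|\le4x(B)$. ∎

So this class of set systems, which is closed under deleting rows and columns, has a constant gap for unit costs and a gap of $\Theta(\log\log n)$ for general costs.

## 6 Discussion

We determined the integrality gap of priority covering and of the knapsack-cover LP for TU matrices, and gave an algorithm that attains it.

Our lower bound concerns relaxations and is not a hardness result. Chakrabarty, Grant and Könemann also conjectured that capacitated covering is approximable within a constant factor of the gap of the underlying 0/1 program. For TU matrices this remains open. Theorem 1.2 rules out their proposed route through the priority LP, as well as any relaxation that strengthens the rows one at a time. A proof would need a lower bound on the optimum that couples several rows.

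It would also be interesting to know whether the constant gap for unit costs in Claim 5.2 extends to priority covering with every TU matrix.
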